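\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\Me}{\mathcal{M}_\varepsilon}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of Hawking's singularity theorem\\ for Lipschitz Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of both versions of the Hawking singularity theorem for locally Lipschitz metrics, due to Calisti, Graf, Hafemann, Kunzinger and Steinbauer. There are two main simplifications. (1) A linear differential inequality for a root of the Jacobian of the normal exponential map bounds the volume of the region beyond the focal time by an integral of the Ricci deficit. This replaces area comparison, the segment inequality and the uniform curvature bounds they require. (2) The metric is approximated only by smooth metrics with wider light cones, so that classical smooth causality theory suffices.
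\end{abstract}
\emph{MSC2020:} 83C75; 53C50, 46T30\\
\emph{Keywords:} Singularity theorems, Lipschitz metrics, regularisation, integral curvature bounds

\tableofcontents

\section{Introduction}

The theorems of Penrose \cite{Pen:65} and Hawking \cite{Haw:67} derive geodesic incompleteness of a spacetime from an energy condition and an initial convergence condition. Their classical proofs need a $C^2$-metric. This leaves open the possibility that only the differentiability of the metric breaks down, a point already discussed in \cite[Sec.\ 8.4]{HE:73}. Locally Lipschitz metrics are a natural test case, because they describe thin shells and impulsive waves, whose curvature is concentrated on a hypersurface.

Hawking's theorem was extended to $C^{1,1}$-metrics in \cite{KSSV:15}, to $C^1$-metrics in \cite{Gra:20}, and to locally Lipschitz metrics by Calisti, Graf, Hafemann, Kunzinger and Steinbauer in \cite{CGHKS:25}. We know of no other proof of the last result. The synthetic theorem of \cite{CM:24} assumes that geodesics do not branch. So do the results on hypersurfaces in the Lipschitz comparison theory of \cite{BS:26}, which moreover builds on the estimates of \cite{CGHKS:25}. The theorem of \cite{KRSV:26} reaches $W^{1,p}$-metrics, but requires the Riemann tensor to lie in $L^p$.

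The difficulty in the Lipschitz case is that the Ricci bound survives mollification only up to an error that is small in $L^p$, $p<\infty$. Such an error need not be small along a given geodesic, so one has to average over many maximising geodesics. We take this strategy from \cite{CGHKS:25}. There it is implemented by proving a uniform lower Ricci bound for the approximations, bounding from below the area of the foot points of long maximisers, and combining the segment-type inequality of \cite{GKOS:22} with the index form. The approximations used for this have narrower light cones. Relating them to the rough metric takes the existence and regularity theory of its maximisers \cite{Sae:16,LLS:21} and the convergence of time separations. The non-globally hyperbolic case requires in addition an analysis of Cauchy horizons of the rough metric.

The present proof needs none of these steps. Let $J$ be the Jacobian of the normal exponential map of the initial hypersurface and let $e$ be the error in the Ricci bound. Then $w=J^{1/(n-1)}$ satisfies $w''+\rho w\le ew$. Beyond the focal time the initial data contribute with a favourable sign, so that $w(t)\le C\int_0^t ew$. By H\"older's inequality the region beyond the focal time has volume at most $C\int e^{n-1}$. We apply this to approximations with \emph{wider} light cones. For these, causal curves only get longer, so a counterexample to the theorem places one fixed open set beyond the focal time of all approximations. This contradicts $\int e^{n-1}\to0$. Wider cones also reduce the second version of the theorem to the first, because a Cauchy hypersurface for the approximation is one for the rough metric.

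Several ingredients have earlier sources. Volume estimates in terms of integral Ricci bounds go back to Gallot \cite{Gal:88} and Petersen--Wei \cite{PW:97}, and that theory was linked to Lipschitz spacetimes in \cite{BS:26}. The smooth Hawking theorem was derived from volume comparison in \cite{TG:13}. Regularisation with controlled light cones is due to Chru\'sciel and Grant \cite{CG:12}. The estimates in Sections \ref{sec:curv} and \ref{sec:mean} are variants of results in \cite{CGHKS:25}, which we prove from scratch.

Section \ref{sec:prelim} lists the facts from smooth causality theory that we use, constructs the approximations and proves the volume estimate. Sections \ref{sec:curv} and \ref{sec:mean} treat the Ricci and the mean curvature of the approximations. The two versions of the theorem are stated and proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

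A spacetime $(M,g)$ is a connected smooth manifold of dimension $n\ge2$ with a locally Lipschitz metric of signature $(-,+,\dots,+)$, time oriented by a smooth timelike vector field $X_0$. We fix a smooth complete Riemannian metric $h$, with norm $|\cdot|$, length $L_h$ and Levi-Civita connection $\bn$, and we normalise $|X_0|=1$. Hypersurfaces are smooth, embedded and without boundary. Inequalities between metrics are inequalities of quadratic forms, and $K\Subset M$ means that $K$ is compact.

Throughout, $\rho$ and $\beta$ are real numbers with
\begin{equation}\label{eq:range}
\beta<0,\qquad\text{and}\qquad |\beta|>(n-1)\sqrt{|\rho|}\quad\text{if }\rho<0.
\end{equation}
Let $\sn$ solve $\sn''+\rho\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. The \emph{focal time} is the first positive zero of $y:=\sn'+\frac{\beta}{n-1}\sn$, namely
\begin{equation}\label{eq:alpha}
\alpha(\beta,\rho)=\begin{cases}
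\frac{n-1}{|\beta|}&\text{if }\rho=0,\\[2pt]
\frac1{\sqrt{|\rho|}}\coth^{-1}\Big(\frac{|\beta|}{(n-1)\sqrt{|\rho|}}\Big)&\text{if }\rho<0,\\[2pt]
\frac1{\sqrt{\rho}}\cot^{-1}\Big(\frac{|\beta|}{(n-1)\sqrt{\rho}}\Big)&\text{if }\rho>0.
\end{cases}
\end{equation}

\subsection{Causality theory}

Causal curves are locally Lipschitz, and $L_g$ denotes their Lorentzian length. For $\Sigma\subseteq M$, the time separation $\tau_\Sigma(q)$ is the supremum of $L_g$ over all future directed causal curves from $\Sigma$ to $q$, and is $0$ if there is none. A \emph{Cauchy hypersurface} is one that every inextendible causal curve meets exactly once. A causal curve on $[0,b)$ is inextendible at $b$ if and only if its $h$-length is infinite. Indeed, $h$ is complete, and near any point there is a coordinate $x^0$ with $\dint x^0(v)\ge|v|$ for all future directed causal $v$.

In a chart, the geodesic equation reads $\dot z=F[g](z)$, where $z=(\gamma,\dot\gamma)$ and $F[g](x,v)=(v,-\Gamma[g]_x(v,v))$. Let $\mathcal F_\delta(z)$ be the smallest closed convex set containing $F[g](z')$ for almost all $z'\in B_\delta(z)$. The curve $\gamma$ is a \emph{geodesic in the sense of Filippov} \cite{Fil:88} if $z$ is locally absolutely continuous and $\dot z(t)\in\bigcap_{\delta>0}\mathcal F_\delta(z(t))$ for almost all $t$.

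For the rest of this subsection $g$ is \emph{smooth}. Then locally Lipschitz and piecewise smooth curves lead to the same causality theory, see \cite{Min:19}. Let $\Sigma$ be a closed acausal spacelike hypersurface. For $x\in\Sigma$ let $\gamma_x$ be the future inextendible unit speed geodesic leaving $x$ orthogonally to $\Sigma$, and put $E(t,x):=\gamma_x(t)$. A \emph{maximiser} is a future directed causal curve from $\Sigma$ to some $q$ of length $\tau_\Sigma(q)>0$. The set $D^+(\Sigma)$ consists of the points from which every past inextendible causal curve meets $\Sigma$. Its time dual is $D^-(\Sigma)$, and $D(\Sigma)$ is their union. We use the following classical facts.

\begin{itemize}
\item[(C1)] The function $\tau_\Sigma$ is lower semicontinuous. Up to parametrisation, a maximiser is a segment $\gamma_x|_{[0,t]}$ with no focal point before $t$. In particular it has no corner. Every point of $D^+(\Sigma)\setminus\Sigma$ is the endpoint of a maximiser contained in $D^+(\Sigma)$ \cite[Ch.\ 10, Lem.\ 14.17, Thm.\ 14.44]{ONe:83}.
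\item[(C2)] The set $D(\Sigma)$ is open and has $\Sigma$ as a Cauchy hypersurface. The closed set $H^+(\Sigma):=\overline{D^+(\Sigma)}\setminus I^-(D^+(\Sigma))$ equals $\overline{D^+(\Sigma)}\setminus D^+(\Sigma)$, and each of its points is the future endpoint of a null geodesic contained in it \cite[Ch.\ 14, in particular Lem.\ 14.43, Prop.\ 14.53]{ONe:83}.
\item[(C3)] For any closed connected spacelike hypersurface, acausal or not, there is a covering of $M$ containing a closed acausal hypersurface that projects diffeomorphically onto it \cite[Prop.\ 14.48, Lem.\ 14.42]{ONe:83}.
\item[(C4)] Consider a sequence of past directed causal curves, parametrised by $h$-arclength, which start in a compact set and whose $h$-lengths tend to infinity. Then a subsequence converges locally uniformly on $[0,\infty)$ to a past inextendible causal curve \cite[Thm.\ 3.1]{Min:08}.
\end{itemize}

\subsection{Regularisation from the outside}\label{ssec:reg}

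Take a locally finite atlas $(U_i)$ and a partition of unity $\xi_i\in C_c^\infty(U_i)$. Let $\eta\ge0$ be a test function on the unit ball of $\R^n$ with integral one, and put $\eta_r:=r^{-n}\eta(\cdot/r)$. For a distributional tensor field $\mathcal T$ and $\eps\in(0,1]$ set
\[
\Me\mathcal T:=\sum_i\xi_i\,(\mathcal T*\eta_{r_i\eps}).
\]
The $i$-th convolution is taken componentwise in $U_i$, and $r_i>0$ is so small that it is defined near $\supp\xi_i$. For a function $f$, the value $\Me f(x)$ is the mean of $f$ with respect to an absolutely continuous probability measure supported within distance $O(\eps)$ of $x$. The operator $\Me$ is local in this sense also on tensors, so we may apply it to fields defined only on an open set.

Here and below, $O(\cdot)$ is uniform on compact sets as $\eps\to0$. We write
\[
\mathcal S_\eps\approx\mathcal T_\eps\qquad\text{if}\qquad \mathcal S_\eps-\mathcal T_\eps\to0\ \text{ in $L^p_\loc$ for all }1\le p<\infty.
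\]
By the standard properties of convolution, $\Me a=a+O(\eps)$ for locally Lipschitz $a$, while $\Me f=O(1)$ and $\Me f\approx f$ for locally bounded $f$.

Now let $\Sigma$ be a closed spacelike hypersurface of $(M,g)$. Multiplying $h$ by a sufficiently small smooth positive function, we get a Riemannian metric $h_0$ such that $g-3h_0$ is Lorentzian and $\Sigma$ is spacelike for it. Since $g$ is locally Lipschitz, we can fix the $r_i$ so small that $-\eps h_0\le g*\eta_{r_i\eps}-g\le\eps h_0$ on $\supp\xi_i$ for all $\eps\in(0,1]$. We define
\begin{equation}\label{eq:geps}
g_\eps:=\Me g-2\eps h_0,\qquad\text{so that}\qquad g-3\eps h_0\le g_\eps\le g-\eps h_0.
\end{equation}
Thus $g_\eps$ is a smooth Lorentzian metric, time oriented by $X_0$, for which $\Sigma$ is spacelike. Moreover,
\begin{equation}\label{eq:mono}
g_\delta\le g_\eps\le g\qquad\text{whenever }3\eps\le\delta\le 1.
\end{equation}
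Since $g_\eps\le g$, \emph{every $g$-causal curve is $g_\eps$-causal, and its $g_\eps$-length is at least its $g$-length.}

\subsection{A volume estimate}

In this subsection $g$ is smooth. We write $H$ for the mean curvature of $\Sigma$, that is, the tangential divergence of its future unit normal.

\begin{prop}[Volume beyond the focal time]\label{prop:vol}
Let $\Sigma$ be a closed acausal spacelike hypersurface in a smooth spacetime, and let $Q\Subset D^+(\Sigma)$ satisfy $\alpha(\beta,\rho)\le\tau_\Sigma\le T$ on $Q$. Let $K\Subset M$ and let $e\ge0$ be continuous. Suppose that every maximiser $\gamma_x|_{[0,t]}$ ending in $Q$ lies in $K$ and satisfies
\[
H(x)\le\beta,\qquad \Ric(\dot\gamma_x,\dot\gamma_x)\ge(n-1)(\rho-e\circ\gamma_x)\quad\text{on }[0,t].
\]
Then, with $C:=\max_{[0,T]}|\sn|$,
\[
\vol_g(Q)\le(CT)^{n-1}\int_K e^{n-1}\,\dint\vol_g.
\]
\end{prop}

\begin{proof}
Put $m:=n-1$ and write $e$ also for $e\circ E$. Let $\sigma$ be the Riemannian measure on $\Sigma$, and let $J\ge0$ be the Jacobian of $E$ with respect to $\dint t\,\dint\sigma$ and $\vol_g$. We claim that every maximiser $\gamma_x|_{[0,t]}$ ending in $Q$ satisfies
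\begin{equation}\label{eq:J}
J(t,x)\le C^mT^{m-1}\int_0^t(e^mJ)(s,x)\,\dint s.
\end{equation}
We may assume $J(t,x)>0$. Then by (C1) the function $w:=J(\cdot,x)^{1/m}$ is positive and smooth on $[0,t]$. The expansion $\theta=mw'/w$ satisfies $\theta(0)=H(x)$ and the Raychaudhuri inequality $\theta'+\theta^2/m\le-\Ric(\dot\gamma_x,\dot\gamma_x)$. Hence
\[
w''+\rho w\le ew,\qquad w(0)=1,\qquad w'(0)\le\beta/m.
\]
For $t_0\in[0,t]$, two integrations by parts give
\[
w(t)=\big[\sn'(t-t_0)\,w(t_0)+\sn(t-t_0)\,w'(t_0)\big]+\int_{t_0}^t\sn(t-s)\,(w''+\rho w)(s)\,\dint s.
\]
If $\rho>0$ and $t>\pi/\sqrt\rho$, take $t_0=t-\pi/\sqrt\rho$. The bracket then equals $-w(t_0)<0$. In all other cases take $t_0=0$, so that the bracket is at most $y(t)$. Here $y(t)\le0$, because $t\ge\alpha(\beta,\rho)$ and $y$ has no further zero if $\rho\le0$, and none before $\alpha(\beta,\rho)+\pi/\sqrt\rho$ if $\rho>0$. With either choice $\sn(t-s)\ge0$ for $s\in[t_0,t]$. Therefore $w(t)\le C\int_0^tew\,\dint s$, and H\"older's inequality gives \eqref{eq:J}.

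The maximisers ending in $Q$ are parametrised by
\[
Z:=\{(t,x): E(t,x)\in Q,\ \tau_\Sigma(E(t,x))\le t\}.
\]
By (C1), $E(Z)=Q$ and $Z$ is closed in the domain of $E$. So both $Z$ and $Z':=\{(\lambda t,x):0<\lambda<1,\ (t,x)\in Z\}$ are $\sigma$-compact. The map $E$ is injective on $Z'$. Indeed, if two distinct maximisers met at an interior point of both, switching from one to the other would give a maximiser with a corner. The area formula, \eqref{eq:J} and Fubini's theorem now yield
\[
\vol_g(Q)\le\int_ZJ\,\dint t\,\dint\sigma\le(CT)^m\int_{Z'}e^mJ\,\dint s\,\dint\sigma\le(CT)^m\int_Ke^m\,\dint\vol_g.\qedhere
\]
\end{proof}

\section{Curvature estimates}\label{sec:curv}

From now on $g$ is locally Lipschitz. Its Levi-Civita connection differs from $\bn$ by the locally bounded tensor $S=S[g]$ with components $S^k_{ij}=\frac12g^{kl}(\bn_ig_{jl}+\bn_jg_{il}-\bn_lg_{ij})$. The distributional Ricci tensor is
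\[
\Ric[g]_{ij}=\Ric[h]_{ij}+\bn_kS^k_{ij}-\bn_iS^k_{kj}+S^k_{kl}S^l_{ij}-S^k_{il}S^l_{kj}.
\]
Below, juxtaposition stands for a tensor product followed by fixed contractions. For locally Lipschitz $a$ and locally bounded $f$, the distribution $a\bn f$ is defined by the Leibniz rule as $\bn(af)-(\bn a)f$. Then
\begin{equation}\label{eq:ric}
\Ric[g]=A(g)\bn^2g+B(g,\bn g),
\end{equation}
where $A(g)$ is linear in $g^{-1}$, and $B$ is a polynomial in $g^{-1}$ and $\bn g$ with smooth coefficients.

The energy condition we impose is
\begin{equation}\label{eq:sec}
\Ric[g](X,X)\ge-(n-1)\rho\,g(X,X)\quad\text{in distributions, for all smooth timelike }X.
\end{equation}
This condition is local. Indeed, a timelike field $Y$ on a connected open set agrees near any compact subset with a global timelike field $\chi Y\pm(1-\chi)X_0$, where $\chi$ is a cut-off function. The aim of this section is the following consequence of \eqref{eq:sec}, cf.\ \cite[Secs.\ 3 and 5.1]{CGHKS:25}.

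\begin{prop}[Ricci curvature of the approximations]\label{prop:ric}
Assume \eqref{eq:sec}. There are continuous functions $e_\eps\ge0$ with $e_\eps\approx0$ and the following property. Given $K\Subset M$ and $V>0$, for all small $\eps$ we have
\[
\Ric[g_\eps](v,v)\ge(n-1)\big(\rho-V^2e_\eps(x)\big)
\]
whenever $x\in K$, $v\in T_xM$, $g_\eps(v,v)=-1$ and $|v|\le V$.
\end{prop}

The proof uses a form of Friedrichs' commutator lemma \cite{Fri:44}.

\begin{lem}[Commutators]\label{lem:comm}
Let $a$ be a locally Lipschitz and $f$ a locally bounded tensor field, and let $a_\eps=a+O(\eps)$ be continuous. Then
\begin{itemize}
\item[(i)] $\bn\Me a=\Me\bn a+O(\eps)$ and $\bn^2\Me a\approx\Me\bn^2a$,
\item[(ii)] $a_\eps\Me f=\Me(af)+O(\eps)$ and $a_\eps\Me\bn f\approx\Me(a\bn f)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) In $U_i$ write $\bn=\partial+\omega_i$, with $\omega_i$ smooth and of order zero. Since $\sum_i\dint\xi_i=0$, the operator $R_\eps:=\bn\Me-\Me\bn$ is given by
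\[
R_\eps\mathcal T=\sum_i\dint\xi_i\otimes\big[\mathcal T*\eta_{r_i\eps}-\mathcal T\big]+\sum_i\xi_i\big[\omega_i(\mathcal T*\eta_{r_i\eps})-(\omega_i\mathcal T)*\eta_{r_i\eps}\big].
\]
For locally bounded $\mathcal T$ the brackets tend to zero in $L^p_\loc$. For locally Lipschitz $\mathcal T$ they are $O(\eps)$ and tend to zero in $W^{1,p}_\loc$. So $R_\eps a=O(\eps)$ and $\bn^2\Me a-\Me\bn^2a=\bn R_\eps a+R_\eps\bn a\approx0$.

(ii) No derivative falls on the $\xi_i$, so it suffices to treat scalar functions in one chart. Put $r:=r_i\eps$ and, for fixed $x$,
\[
\psi(x'):=\big(a_\eps(x)-a(x')\big)\,\eta_r(x-x').
\]
This Lipschitz function is supported in $B_r(x)$, where its first factor is $O(\eps)$. Hence $\psi=O(\eps^{1-n})$ and $\partial\psi=O(\eps^{-n})$. The first bound shows that $a_\eps(f*\eta_r)-(af)*\eta_r$, whose value at $x$ is $\int f\psi$, is $O(\eps)$. This proves the first claim. Applied to $\omega_if$, it also lets us replace $\bn$ by $\partial$ in the second. Since $\int\partial\psi=0$,
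\begin{align*}
\big|a_\eps(\partial f*\eta_r)-(a\,\partial f)*\eta_r\big|(x)&=\Big|\int\big(f(x')-f(x)\big)\,\partial\psi(x')\,\dint x'\Big|\\
&\le C\int_{|\zeta|\le1}|f(x+r\zeta)-f(x)|\,\dint\zeta.
\end{align*}
The right-hand side tends to zero in $L^p_\loc$ by the continuity of translations.
\end{proof}

In particular, \eqref{eq:geps} and part (i) give
\begin{equation}\label{eq:der}
g_\eps=g+O(\eps),\qquad \bn g_\eps=\Me\bn g+O(\eps)=O(1),\qquad \bn^2g_\eps\approx\Me\bn^2g.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ric}]
By \eqref{eq:der} we have $A(g_\eps)=A(g)+O(\eps)$ and $B(g_\eps,\bn g_\eps)\approx B(g,\bn g)$. So \eqref{eq:ric} and Lemma \ref{lem:comm}(ii) give
\[
\Ric[g_\eps]\approx A(g_\eps)\Me\bn^2g+B(g,\bn g)\approx\Me\big(A(g)\bn^2g\big)+\Me B(g,\bn g)=\Me\Ric[g].
\]
With $P:=\Ric[g]+(n-1)\rho g$ it follows that
\[
e_\eps:=\big|\Ric[g_\eps]+(n-1)\rho g_\eps-\Me P\big|\approx0.
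\]
It remains to show that $(\Me P)(v,v)\ge0$ for the vectors $v$ in the statement. For small $\eps$ they all satisfy $g(v,v)\le-\frac12$. As in \cite{KSSV:15}, extend $v$ to a field $Y$ with constant components in a chart $U_i$ with $x\in\supp\xi_i$. By uniform continuity of $g$, the field $Y$ is $g$-timelike near $\overline{B_{r_i\eps}(x)}$ once $\eps$ is below a bound depending only on $K$ and $V$. By \eqref{eq:sec}, $(P*\eta_{r_i\eps})(v,v)=(P(Y,Y)*\eta_{r_i\eps})(x)\ge0$. Multiply by $\xi_i(x)$ and sum over $i$.
\end{proof}

\section{Mean curvature for Lipschitz metrics}\label{sec:mean}

The connection of $g$ is defined only almost everywhere. Following \cite[Sec.\ 4]{CGHKS:25}, we therefore impose the mean curvature bound on a neighbourhood of $\Sigma$. Let $u$ be a smooth function with timelike gradient on an open neighbourhood of $\Sigma$, with $\Sigma=u^{-1}(0)$. The mean curvature of its level sets is the locally bounded function
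\begin{equation}\label{eq:H}
\mathcal H_u[g]:=-\sum_{i,j=1}^{n-1}G^{ij}\,g(\nabla_{X_i}X_j,N).
\end{equation}
Here $\nabla=\bn+S[g]$, the $X_i$ form a smooth local frame of $\ker\dint u$, the matrix $(G^{ij})$ is inverse to $(g(X_i,X_j))$, and $N$ is the future unit normal of the level sets. For smooth $g$, the function $\mathcal H_u[g]$ restricts to $H$ on $\Sigma$.

\begin{defi}[Mean curvature bounds]\label{def:H}
We say that $\Sigma$ satisfies $\mathcal H[g]\le\beta$ if $\mathcal H_u[g]\le\beta$ almost everywhere for some such $u$.
\end{defi}

The hypothesis $\mathcal H[g]<\beta$ of \cite{CGHKS:25} is the strict form of this bound, with $u$ the parameter of a flow-out of $\Sigma$ along a smooth timelike vector field. It thus implies $\mathcal H[g]\le\beta$.

Expression \eqref{eq:H} has the form
\begin{equation}\label{eq:W}
W[g]=a(g)\bn g+b(g),
\end{equation}
where $a$ and $b$ are smooth functions of the base point and of the value of the metric, defined for values near those of $g$. The same holds for each Christoffel symbol in a fixed chart, regarded as a scalar function.

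\begin{lem}[First order quantities]\label{lem:first}
Every scalar expression \eqref{eq:W} satisfies $W[g_\eps]=\Me W[g]+O(\eps)$. In particular, if $\mathcal H[g]\le\beta$, then the $g_\eps$-mean curvature of $\Sigma$ is at most $\beta+O(\eps)$.
\end{lem}

\begin{proof}
By \eqref{eq:der} and Lemma \ref{lem:comm}(ii),
\[
W[g_\eps]=a(g_\eps)\Me\bn g+b(g)+O(\eps)=\Me\big(a(g)\bn g+b(g)\big)+O(\eps).
\]
The second claim follows because $\Me$ preserves constant upper bounds.
\end{proof}

\section{Hawking's singularity theorem for Lipschitz metrics}\label{sec:main}

We now prove the two main theorems of \cite{CGHKS:25}. Recall that $\beta$ and $\rho$ satisfy \eqref{eq:range} and that $\alpha(\beta,\rho)$ is given by \eqref{eq:alpha}.

\subsection{The globally hyperbolic case}

\begin{thm}[$C^{0,1}$-Hawking singularity theorem, I]\label{thm:I}
Let $(M,g)$ be a spacetime whose locally Lipschitz metric satisfies the energy condition \eqref{eq:sec}. Let $\Sigma$ be a smooth spacelike Cauchy hypersurface with $\mathcal H[g]\le\beta$. Then
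\[
\sup_M\tau_\Sigma\le\alpha(\beta,\rho).
\]
\end{thm}

The field $X_0$ is complete, and each of its integral curves meets $\Sigma$ exactly once and transversally. So its flow is a diffeomorphism $\R\times\Sigma\to M$. Let $\phi:M\to\R$ be the flow parameter. Then $\Sigma=\phi^{-1}(0)$ is closed, and we can form the metrics $g_\eps$ of Section \ref{ssec:reg}. We need two lemmas about them. The first is a standard limit curve argument, cf.\ \cite{CG:12,Sae:16}.

\begin{lem}[Causal curves of the approximations]\label{lem:stab}
The hypersurface $\Sigma$ is $g_\eps$-acausal. For every $Q\Subset J_g^+(\Sigma)$ there is $\Lambda$ such that, for small $\eps$, we have $Q\subseteq D^+_{g_\eps}(\Sigma)$ and all future directed $g_\eps$-causal curves from $\Sigma$ to $Q$ have $h$-length at most $\Lambda$.
\end{lem}

\begin{proof}
For each of the metrics $g$ and $g_\eps$, the hyperplanes $\ker\dint\phi$ are spacelike near $\Sigma$. So near $\Sigma$ the function $\phi$ increases strictly along future directed causal curves. Such a curve therefore meets $\Sigma$ at most once, passing from $\{\phi<0\}$ to $\{\phi>0\}$. This proves acausality. It also reduces the other claims to a bound, uniform for small $\eps$, on the $h$-length of past directed $g_\eps$-causal curves in $\{\phi\ge0\}$ that start in $Q$.

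If there is no such bound, there are curves $c_j$ of this kind with $\eps_j\to0$ and $L_h(c_j)\to\infty$. By \eqref{eq:mono}, for each $\delta$ they are eventually $g_\delta$-causal. By (C4), a subsequence converges to a past inextendible curve $c$ in $\{\phi\ge0\}$ which is $g_\delta$-causal for every $\delta$, and hence $g$-causal. Continue $c$ to the future along $X_0$. The resulting inextendible $g$-causal curve stays in $\{\phi\ge0\}$. But it must meet $\Sigma$, and hence enter $\{\phi<0\}$, a contradiction.
\end{proof}

The second lemma is a Gr\"onwall estimate, cf.\ \cite[Prop.\ 1.4]{LLS:21}. It does not use that $\Sigma$ is Cauchy.

\begin{lem}[Speed of geodesics]\label{lem:speed}
For every $K\Subset M$ there is $c$ such that, for small $\eps$, each non-constant $g_\eps$-geodesic segment $\gamma$ in $K$ satisfies
\[
|\bn_{\dot\gamma}\dot\gamma|\le c|\dot\gamma|^2\qquad\text{and}\qquad\max|\dot\gamma|\le\exp(cL_h(\gamma))\,\min|\dot\gamma|.
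\]
\end{lem}

\begin{proof}
We have $\bn_{\dot\gamma}\dot\gamma=-S[g_\eps](\dot\gamma,\dot\gamma)$, and $S[g_\eps]=O(1)$ by \eqref{eq:der}. Thus $\big|\frac{\dint}{\dint t}\log|\dot\gamma|\big|\le c|\dot\gamma|$, which we integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Suppose that $\tau_\Sigma(p)>\alpha(\beta,\rho)$ for some $p$. Choose $\beta'>\beta$, still satisfying \eqref{eq:range}, such that $\tau_\Sigma(p)>\alpha':=\alpha(\beta',\rho)$. Short coordinate segments from $p$ in directions near $X_0(p)$ are timelike, so there is $Q\Subset J_g^+(p)$ with non-empty interior. Take $\Lambda$ from Lemma \ref{lem:stab}, and let $K$ be the compact set of points within $h$-distance $\Lambda$ of $Q$. In what follows $\eps$ is small, and $T$ and $V$ do not depend on it.

We have $Q\subseteq D^+_{g_\eps}(\Sigma)$. Every unit speed $g_\eps$-maximiser $\gamma:[0,t]\to M$ ending in $Q$ has $L_h(\gamma)\le\Lambda$ and lies in $K$. As the $g_\eps$ are uniformly bounded on $K$, this gives $t\le T$ for some $T$. Since $g_\eps\le g$, we also have $t\ge\tau_\Sigma(p)>\alpha'$. Hence $\min|\dot\gamma|\le\Lambda/\alpha'$, and Lemma \ref{lem:speed} gives $|\dot\gamma|\le V$ for some $V$. By Proposition \ref{prop:ric},
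\[
\Ric[g_\eps](\dot\gamma,\dot\gamma)\ge(n-1)(\rho-V^2e_\eps\circ\gamma).
\]
By Lemma \ref{lem:first}, the $g_\eps$-mean curvature of $\Sigma$ is at most $\beta'$ on $\Sigma\cap K$. So Proposition \ref{prop:vol} applies to $g_\eps$, $\beta'$ and $e=V^2e_\eps$, and yields
\[
\vol_{g_\eps}(Q)\le(CTV^2)^{n-1}\int_Ke_\eps^{n-1}\,\dint\vol_{g_\eps}.
\]
As $\eps\to0$, the right-hand side tends to $0$ and the left-hand side to $\vol_g(Q)>0$, a contradiction.
\end{proof}

\subsection{The non-globally hyperbolic case}

We need one more fact about smooth spacetimes. It is the causal part of the classical proof of Hawking's theorem \cite[Thm.\ 14.55B]{ONe:83}; see also \cite{EG:92}. We include the argument.

\begin{lem}[A normal geodesic in the Cauchy development]\label{lem:ray}
Let $\Sigma$ be a compact acausal spacelike hypersurface in a smooth spacetime. Then one of the future inextendible normal geodesics $\gamma_x$ is contained in $D^+(\Sigma)$.
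\end{lem}

\begin{proof}
Suppose not. By (C2), each $\gamma_x$ then reaches $H^+(\Sigma)$ and afterwards lies outside $\overline{D^+(\Sigma)}$. In particular $H^+(\Sigma)\ne\emptyset$. The condition $E(t,x)\notin\overline{D^+(\Sigma)}$ is open in $x$, and $\Sigma$ is compact. So all pairs $(t,x)$ with $\gamma_x([0,t])\subseteq D^+(\Sigma)$ lie in one compact subset $Z$ of the domain of $E$.

By (C1), every $q\in D^+(\Sigma)$ is of the form $E(t,x)$ with $(t,x)\in Z$ and $\tau_\Sigma(q)\le t$. This extends to $q\in\overline{D^+(\Sigma)}$ by compactness of $Z$ and lower semicontinuity of $\tau_\Sigma$. Thus $H^+(\Sigma)$ is compact, and each of its points is the endpoint of a maximiser.

Let $q$ minimise $\tau_\Sigma$ on $H^+(\Sigma)$. By (C2) there is a future directed null segment from some $p\in H^+(\Sigma)$ to $q$. A maximiser to $p$ followed by this segment has length $\tau_\Sigma(p)\ge\tau_\Sigma(q)$. It is therefore a maximiser with a corner, contradicting (C1).
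\end{proof}

\begin{thm}[$C^{0,1}$-Hawking singularity theorem, II]\label{thm:II}
Let $(M,g)$ be a spacetime whose locally Lipschitz metric satisfies the energy condition \eqref{eq:sec}. Let $\Sigma$ be a smooth compact spacelike hypersurface with $\mathcal H[g]\le\beta$. Then there is a future directed, future inextendible timelike geodesic in the sense of Filippov which starts orthogonally from $\Sigma$ and has length at most $\alpha(\beta,\rho)$. In particular, this geodesic is incomplete.
\end{thm}

\begin{proof}
Replace $\Sigma$ by one of its components and form the metrics $g_\eps$ of Section \ref{ssec:reg}.

\textbf{Step 1.} \emph{Geodesics of the approximations.} Apply (C3) to the smooth metric $g_1$. We get a covering $\tilde M\to M$, to which we lift all metrics, and a compact $g_1$-acausal copy $\tilde\Sigma$ of $\Sigma$. Let $\eps\le\frac13$. By \eqref{eq:mono}, $\tilde\Sigma$ is $g_\eps$-acausal. Lemma \ref{lem:ray} gives a future inextendible unit speed normal $g_\eps$-geodesic in the open set $\Omega_\eps:=D_{g_\eps}(\tilde\Sigma)$. Its projection $\gamma_\eps$ to $M$ is again future inextendible.

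Every $g$-causal curve is $g_\eps$-causal, so by (C2) $\tilde\Sigma$ is a Cauchy hypersurface of $(\Omega_\eps,g)$. The two curvature conditions are local and hence hold there. Applying Theorem \ref{thm:I} to $(\Omega_\eps,g)$, we find that
\begin{equation}\label{eq:short}
L_g(\gamma_\eps|_{[0,t]})\le\alpha(\beta,\rho)\qquad\text{whenever $\gamma_\eps|_{[0,t]}$ is $g$-timelike.}
\end{equation}

\textbf{Step 2.} \emph{The limit curve.} For $j=0,1,2,\dots$ define $t_{\eps,j}$ by $L_h(\gamma_\eps|_{[0,t_{\eps,j}]})=j$. Up to this time $\gamma_\eps$ stays in the compact set of points within $h$-distance $j$ of $\Sigma$. The initial speeds $|\dot\gamma_\eps(0)|$ are bounded above and away from zero. So Lemma \ref{lem:speed} gives constants $C_j$, $j\ge1$, such that for small $\eps$
\[
C_j^{-1}\le|\dot\gamma_\eps|\le C_j,\qquad|\bn_{\dot\gamma_\eps}\dot\gamma_\eps|\le C_j\qquad\text{on }[0,t_{\eps,j}].
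\]
In particular $C_j^{-1}\le t_{\eps,j}-t_{\eps,j-1}\le C_j$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we can pass to a sequence $\eps\to0$ with two properties. First, $t_{\eps,j}\to t_j$ for each $j$, where the $t_j$ increase strictly to some $b\in(0,\infty]$. Second, $\gamma_\eps$ converges in $C^1_\loc$ to a curve $\gamma:[0,b)\to M$ with locally Lipschitz velocity.

This curve is future directed, starts $g$-orthogonally from $\Sigma$ and satisfies $g(\dot\gamma,\dot\gamma)=-1$. It is future inextendible, because $L_h(\gamma|_{[0,t_j]})=j$. For $t<b$ the segments $\gamma_\eps|_{[0,t]}$ are eventually $g$-timelike, and their $g$-lengths tend to $t$. So \eqref{eq:short} gives $L_g(\gamma)=b\le\alpha(\beta,\rho)$.

\textbf{Step 3.} \emph{The limit is a Filippov geodesic.} This is the usual closure argument for differential inclusions \cite{Fil:88}. In a chart put $z:=(\gamma,\dot\gamma)$ and $z_\eps:=(\gamma_\eps,\dot\gamma_\eps)$. Fix a time $t$ at which $z$ is differentiable, and a small $\delta>0$. Lemma \ref{lem:first}, applied to each Christoffel symbol, gives
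\[
F[g_\eps](x,v)=\Me\big(F[g](\cdot,v)\big)(x)+O(\eps),
\]
where $\Me$ acts on the components as scalar functions. Let $(x,v)\in B_{\delta/2}(z(t))$ and let $\eps$ be small. Since $F[g]$ is continuous in $v$, almost all values averaged on the right lie in the closed convex set $\mathcal F_\delta(z(t))$, and so does their mean. Now integrate $\dot z_\eps=F[g_\eps](z_\eps)$. For $s$ near $t$, the quotient $(z_\eps(s)-z_\eps(t))/(s-t)$ lies within distance $O(\eps)$ of $\mathcal F_\delta(z(t))$. Letting first $\eps\to0$ and then $s\to t$, we get $\dot z(t)\in\mathcal F_\delta(z(t))$, as required.
\end{proof}

\end{document}
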